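# Splitting and decay of averaged Benjamin–Ono solitons under a random force with many harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Benjamin–Ono equation driven by a Fourier series with random phases. We prove splitting criteria for the averaged soliton that hold for any number of harmonics and any force strength. The averaged soliton has a single peak if its root-mean-square displacement does not exceed the soliton width, and this threshold is sharp. It also has a single peak if no harmonic carries more than one seventh of the displacement variance; one seventh cannot be replaced by any fraction above one quarter. It splits if one harmonic dominates. For a displacement with growing dispersion, we find the exact decay rates and extend the long-time analysis to arbitrary smooth integrable initial data.

## 1 Introduction

The Benjamin–Ono (BO) equation models long internal waves in deep stratified fluids and has solitons with algebraic tails [1, 2]. A spatially uniform random force moves such a soliton without changing its shape. Averaging over realizations can nevertheless lower the wave, spread it and divide it into several pulses. These effects were first studied for the Korteweg–de Vries equation [3, 4].

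Flamarion, Pelinovsky and Didenkulova [5] considered the forced BO equation
$$\eta_t+\eta\eta_x+\mathcal H[\eta_{xx}]=F(t),\qquad \mathcal H[\eta](x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\eta(y)}{y-x}\,dy. \tag{1}$$
For one harmonic, they derived splitting conditions from a truncated expansion. For many harmonics, they used Monte Carlo averaging and left open whether the field splits at large times.

Here we treat every number of harmonics without approximation. The main result, Theorem 2, shows that splitting requires both a large displacement and a dominant harmonic. It also bounds the positions of all peaks. For the Gaussian spectrum of [5] with peak frequency between 1 and 12, it settles the open question: the field never splits (Corollary 5). Theorem 6 gives the long-time mean field for general initial data, including radiation.

Several ingredients are known. The closed form for one harmonic is Arndt's formula for a modulated Lorentzian line [6]. Sums of randomly phased sinusoids are classical [7]. Our use of Hölder's inequality follows Ball [8], and the contour rotation below is a device from lattice Green functions [9]. Theorem 6 rests on Gérard's explicit formula [10]. The idea of taking limits in that formula along rays comes from work on soliton resolution [11, 12]; see also the asymptotic velocity formula in [13]. Those papers describe unforced solutions in $L^2$-based norms, whereas the mean field measures how the mass $\int\eta\,dx$ is distributed over velocities.

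Section 2 reduces the problem to an average over translations. Section 3 contains the results and their proofs, and Section 4 lists what remains open.

## 2 Mathematical modeling

Let
$$F(t)=\sum_{j=1}^N F_j\cos(\omega_jt+\varphi_j),\qquad F_j,\omega_j>0,$$
with independent phases uniform on $(0,2\pi)$. If $Z'=F$ and $V'=Z$, then $\eta=Z(t)+\zeta(x-V(t),t)$ solves (1) whenever $\zeta$ solves the unforced equation [3–5]. The three choices of integration constants in [5] give
$$V(t)=-\sum_jV_j\operatorname{Re}\big[e^{i\varphi_j}h(\omega_jt)\big],\qquad V_j=F_j/\omega_j^2,$$
where $h(W)$ is $e^{iW}$, $e^{iW}-1$ or $e^{iW}-1-iW$. In each case $\langle Z\rangle=0$, and $V(t)$ has the law of
$$\sum_ja_j\cos\theta_j,\qquad a_j=V_j|h(\omega_jt)|,$$
with independent uniform $\theta_j$. We discard vanishing amplitudes, denote the density of this sum by $p$, and put
$$\Sigma=\sum_ja_j^2=2\langle V^2\rangle,\qquad \phi(k)=\prod_jJ_0(a_jk).$$

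The soliton is $\zeta=A/(1+X^2)$, where $X=(x-ct)/\Delta$, $\Delta=4/A$ and $c=A/4$. Until Section 3.4 we measure $V$ in units of $\Delta$. The averaged soliton, divided by $A$, is
$$\Phi(X)=\Big\langle\frac1{1+(X-V)^2}\Big\rangle=\int_0^\infty e^{-k}\cos(kX)\,\phi(k)\,dk. \tag{2}$$
Let $r=|\sum_ja_je^{i\theta_j}|$, so that $\langle r^2\rangle=\Sigma$. Rotation invariance gives $\phi(k)=\langle J_0(rk)\rangle$, and hence
$$\Phi(X)=\big\langle\operatorname{Re}(z^2+r^2)^{-1/2}\big\rangle,\qquad z=1-iX. \tag{3}$$

We call an even function *single-peaked* if it is nonincreasing on $(0,\infty)$. Otherwise we say that it is *split*. We use two classical facts [14]:

- A convolution of single-peaked densities is single-peaked (Wintner).
- A single-peaked density is a mixture of centered uniform densities (Khinchin).

## 3 Results

### 3.1 Stationary displacement

In this case $a_j=V_j$. The results of this subsection depend only on the numbers $a_j$, so they also apply at each fixed time in the other two cases. We begin with one harmonic.

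**Proposition 1.** *Let $N=1$ and $a=a_1$. Then $\Phi$ is single-peaked if and only if $a\le\sqrt2$. For $a>\sqrt2$ it has exactly two maxima, at $X=\pm\tan\alpha$, where $\alpha\in(0,\pi/2)$ solves $a^2\cos^2\alpha=2\cos(2\alpha/3)$. Their height is*
$$\Big(\frac{\sin(2\alpha/3)}{2\tan\alpha}\Big)^{1/2}\cos\frac\alpha3 .$$

*Proof.* For $X=\tan\alpha>0$ and $R\ge0$, write $z^2+R=\rho e^{-i\beta}$. Then
$$\rho=2X/\sin\beta,\qquad R=X^2-1+2X\cot\beta,\qquad 0<\beta\le2\alpha.$$
With $\beta_0=2\alpha/3$, we have
$$g(X,R):=-\partial_X\operatorname{Re}(z^2+R)^{-1/2}=|z|\rho^{-3/2}\sin\tfrac32(\beta-\beta_0). \tag{4}$$
The argument of the sine lies in $(-\pi,\pi)$. Thus $g$ has the sign of $R_0(X)-R$, where
$$R_0(X)=X^2-1+2X\cot\beta_0=\frac{2\cos(2\alpha/3)}{\cos^2\alpha}.$$
Its logarithmic derivative in $\alpha$ is $2\tan\alpha-\frac23\tan\frac{2\alpha}3>0$, so $R_0$ increases from $2$ to $\infty$. Taking $R=a^2$ gives the threshold and the maxima. The height is $\rho^{-1/2}\cos(\beta_0/2)$. ∎

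The value $\sqrt2$ replaces the estimate $1/\sqrt3$ in [5], which comes from an expansion valid only for small $a$. We now allow any number of harmonics.

**Theorem 2.** *Order the amplitudes so that $a_1\ge\dots\ge a_N>0$, and let $\kappa=3/\sqrt8$.*

*(a) $\Phi$ is nonincreasing for $X\ge\kappa(a_1-a_2+a_3-\cdots)$. In particular, all its peaks lie in $|X|\le\kappa a_1$.*

*(b) If $\Sigma\le2$, then $\Phi$ is single-peaked. The constant $2$ is sharp.*

*(c) If $\Sigma\ge7a_1^2$, then $p$ and $\Phi$ are single-peaked. Both conclusions fail if $7$ is replaced by any number below $4$.*

*(d) If $a_1^2\ge8(\Sigma-a_1^2)+9a_1$, then $\Phi$ is split.*

Thus splitting requires $a_1^2>\frac17\max(2,\Sigma)$. Up to absolute constants, (d) is the converse: the field splits when one harmonic dominates both the soliton width and the combined displacement of the others.

The proof starts by grouping the harmonics in pairs.

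**Lemma 3.** *For $a\ge b>0$, the law of $a\cos\theta_1+b\cos\theta_2$ is a mixture of uniform laws on intervals whose midpoints have modulus at most $\kappa(a-b)$.*

*Proof.* Put $s=a+b$ and $d=a-b$, and let $M$ be the arithmetic–geometric mean. The density is
$$q(x)=\frac1{\pi^2}\int\frac{dy}{\sqrt{(a^2-y^2)(b^2-(x-y)^2)}},$$
taken between the two middle roots of the quartic. For roots $e_1>\dots>e_4$, this complete elliptic integral equals
$$\pi\big/M\big(\sqrt{(e_1-e_3)(e_2-e_4)},\sqrt{(e_1-e_2)(e_3-e_4)}\big).$$
Therefore
$$\frac1{\pi q(x)}=\begin{cases}M(\sqrt{s^2-x^2},\sqrt{d^2-x^2}),&|x|<d,\\[2pt] M(\sqrt{s^2-d^2},\sqrt{x^2-d^2}),&d<|x|<s.\end{cases}$$
So $q$ increases on $[0,d)$ and decreases on $(d,s)$. Each set $\{q>\lambda\}$ is either a centered interval or a pair $\pm(l,m)$, with $l<d<m\le s$ and $q(l)=\lambda$.

In the second case, put $w=d^2-l^2$, $E=s^2-d^2$ and $y=\sqrt{d^2+2w}$. We claim that $m\le y$. This is clear if $y\ge s$. Otherwise $2w<E$. The pairs $(E+w,w)$ and $(E,2w)$ have the same sum, and the second has the larger product. One step of the arithmetic–geometric iteration shows that $M(\sqrt P,\sqrt Q)$ increases with $PQ$ when $P+Q$ is fixed. Hence $q(y)\le q(l)$, which proves the claim.

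The claim reads $m^2+2l^2\le3d^2$. The Cauchy–Schwarz inequality then gives $(l+m)/2\le\kappa d$. The lemma follows from $q=\int_0^\infty\mathbf 1_{\{q>\lambda\}}\,d\lambda$. ∎

*Proof of Theorem 2(a).* Apply Lemma 3 to $(a_1,a_2),(a_3,a_4),\dots$, and condition on the chosen intervals. If $N$ is odd, condition also on $\theta_N$. Then $V$ is a sum of independent centered uniform variables plus a constant of modulus at most $\kappa(a_1-a_2+\cdots)$. By Wintner's theorem, $\Phi$ is a mixture of single-peaked functions translated by such constants. This proves (a). For $N\ge2$, the same argument applies to $p$. ∎

*Proof of Theorem 2(b).* Proposition 1 gives the case $N=1$ and the sharpness. Let $N\ge2$, so that $a_N\le1$. By induction, the field of the first $N-1$ harmonics is single-peaked. Averaging its translates by $a_N\cos\theta_N$ shows that $\Phi$ is nonincreasing for $X\ge1$.

It remains to treat $0<X\le1$, where $\beta\le\pi/2$ in (4). Put $y=\beta-\beta_0$. Since $R_0-R=2X\sin y/(\sin\beta\sin\beta_0)$, we have
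$$g(X,R)=C(X)\,\gamma(\beta)\,(R_0-R),\qquad \gamma(\beta)=\sin^{5/2}\!\beta\;\frac{1+2\cos y}{2\cos(y/2)},$$
with $C(X)>0$. The last fraction lies between $\frac32\cos y$ and $\frac32$.

If $R\ge R_0$, then $\beta\le\beta_0$, so $\gamma(\beta)\le\gamma(\beta_0)$. If $R\le R_0$, then $y\ge0$ and
$$\sin\beta\cos y=\sin\beta_0+\cos\beta\sin y\ge\sin\beta_0,$$
so $\gamma(\beta)\ge\gamma(\beta_0)$. In both cases $g(X,R)\ge C(X)\gamma(\beta_0)(R_0-R)$. Averaging over $R=r^2$ in (3) gives
$$-\Phi'(X)\ge C(X)\gamma(\beta_0)\,\big(R_0(X)-\Sigma\big)>0. \qquad ∎$$

*Proof of Theorem 2(c).* By Wintner's theorem it suffices to treat $p$, so we may rescale to $a_1=1$. Since $N\ge7$, the function $k^2\phi$ is integrable. By (a), we only need to show that
$$-\frac{\pi p'(x)}x=\int_0^\infty k^2\,\frac{\sin kx}{kx}\,\phi(k)\,dk>0\qquad\text{for }0<x\le\kappa. \tag{5}$$
Let $k_0=2.4048\ldots$ be the first zero of $J_0$. We use $J_0(y)\ge1-y^2/4$, and $0\le J_0(y)\le e^{-y^2/4}$ on $[0,k_0]$. The upper bound follows from the product formula for $J_0$.

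*Low wavenumbers.* The integrand is nonnegative on $[0,k_0]$, because $\kappa k_0<\pi$. For $k\le2$,
$$J_0(a_jk)\ge(1-k^2/4)^{a_j^2},\qquad \frac{\sin kx}{kx}\ge1-\frac{k^2}4 .$$
The contribution of $[0,k_0]$ is therefore at least
$$\int_0^2k^2(1-k^2/4)^{\Sigma+1}dk=4B(\tfrac32,\Sigma+2)\ge0.126\,e^{-3(\Sigma-7)/16}. \tag{6}$$
Here $4B(\frac32,9)=0.1261\ldots$. The last step is Jensen's inequality for a Beta$(\frac32,9)$ variable $\tau$, which satisfies $-\langle\log(1-\tau)\rangle\le\langle\tau/(1-\tau)\rangle=3/16$.

*High wavenumbers.* Write $J_0=\mathcal M\cos\vartheta$, where $\mathcal M^2=J_0^2+Y_0^2$. The standard properties [15, §10.18] are
$$\mathcal M^2\le\frac2{\pi y},\qquad \vartheta'=\frac2{\pi y\mathcal M^2}\ge1,\qquad \vartheta(y)-y\to-\frac\pi4,\qquad \vartheta(k_0)=\frac\pi2.$$
They imply $y\ge\vartheta+\pi/4$, and $|J_0(y)|<\delta:=0.52$ for $y\ge k_0$. Consequently,
$$\begin{aligned}\int_{k_0}^\infty y^2|J_0|^7dy&\le\Big(\frac2\pi\Big)^{7/2}\int_{\pi/2}^\infty\frac{|\cos\vartheta|^7\,d\vartheta}{(\vartheta+\pi/4)^{3/2}}\\ &\le\Big(\frac2\pi\Big)^{7/2}\frac{32}{35\pi}\,\frac2{\sqrt{3\pi/4}}<0.079 .\end{aligned}$$
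In the second line we replaced $|\cos\vartheta|^7$ by its mean $32/(35\pi)$. Chebyshev's integral inequality permits this on each arch of the cosine: the even part of the convex weight increases away from the center, while $|\cos\vartheta|^7$ decreases.

Hölder's inequality with exponents $\Sigma/a_j^2$ gives
$$\int_{k_0}^\infty k^2|\phi|\,dk\le\sup_{0<a\le1}\int_{k_0}^\infty k^2|J_0(ak)|^{\Sigma/a^2}dk.$$
Split the last integral at $k_0/a$. Since $e^{-k_0^2/4}<\delta$, the first part is at most
$$\int_{k_0}^\infty k^2e^{-\Sigma k^2/4}dk\le\delta^{\Sigma-7}\int_{k_0}^\infty k^2e^{-7k^2/4}dk<0.001\,\delta^{\Sigma-7}.$$
The second part is at most $0.079\,a^{-3}\delta^{\Sigma/a^2-7}$. This is at most $0.079\,\delta^{\Sigma-7}$, because $\log a^{-3}\le\frac32(a^{-2}-1)$ and $\Sigma\log(1/\delta)>\frac32$.

The total is at most $0.08\,\delta^{\Sigma-7}$, which is smaller than the bound (6). This proves (5).

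*Failure below $4$.* Let $p_3$ be the density for three unit amplitudes, and let $H_1,H_2$ be the two Hankel functions of order zero. On the positive axis, $J_0^3=\frac14\operatorname{Re}(H_1^3+3H_1^2H_2)$. For $|x|<1$, the product of this Hankel combination with $\cos kx$ is $O(|k|^{-3/2})$ at infinity in the first quadrant. We can therefore rotate the Fourier integral for $p_3$ to $k=i\tau$. Using $H_1(i\tau)=-2iK_0(\tau)/\pi$ and $H_2(i\tau)=2I_0(\tau)+2iK_0(\tau)/\pi$, we obtain
$$p_3(x)=\frac4{\pi^4}\int_0^\infty\cosh(x\tau)K_0(\tau)^3\,d\tau,\qquad |x|<1.$$
Thus $p_3$ is strictly convex on $(-1,1)$. For amplitudes $(1,1,1,b)$ with $b<1$, the density $p$ is then strictly convex on $|x|<1-b$, and so is split.

Now multiply these amplitudes by $\ell$. As $\ell\to\infty$, the function $\ell\Phi(\ell x)$ converges weakly to $\pi p(x)$. Weak limits of single-peaked densities are single-peaked, so $\Phi$ is split for large $\ell$. The ratio $\Sigma/a_1^2=3+b^2$ can be arbitrarily close to $4$. ∎

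*Proof of Theorem 2(d).* The density $\Phi/\pi$ has characteristic function $e^{-|k|}\phi(k)$. If it were single-peaked, Khinchin's theorem would give
$$e^{-k}\phi(k)\ge\min_y\frac{\sin y}y>-0.2173\qquad (k>0).$$
Take $k=3.83/a_1$. Then $J_0(a_1k)<-0.4027$, while the hypothesis gives
$$e^{-k}\prod_{j\ge2}J_0(a_jk)\ge1-k-\frac{k^2}4(\Sigma-a_1^2)\ge1-0.459\,\frac{9a_1+8(\Sigma-a_1^2)}{a_1^2}\ge0.541.$$
Hence $e^{-k}\phi(k)<-0.2178$, a contradiction. ∎

### 3.2 Displacement switched on at $t=0$

Now $a_j=2V_j|\sin(\omega_jt/2)|$. For one harmonic, Proposition 1 shows that the field is split exactly when
$$|\sin(\omega_1t/2)|>\frac1{\sqrt2\,V_1}.$$
The periodic splitting and recombination reported in [5] therefore occurs if and only if $V_1>1/\sqrt2$.

For any number of harmonics, Theorem 2(b) excludes splitting at all times when $\sum_jV_j^2\le\frac12$. The one-harmonic case shows that this constant is sharp.

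### 3.3 Displacement with growing dispersion

Here $a_j^2=V_j^2G(\omega_jt)$, where
$$G(W)=W^2+2-2W\sin W-2\cos W,\qquad G'(W)=2W(1-\cos W)\ge0.$$
For one harmonic, the field always splits, however weak the force. It does so at the unique time when $V_1^2G(\omega_1t)=2$, and it never recombines.

For any $N$, we have $a_j(t)/t\to b_j:=F_j/\omega_j$, so the spreading is ballistic. Let $p_\infty$ be the density of $\sum_jb_j\cos\theta_j$, and put $\phi_t(k)=\prod_jJ_0(a_j(t)k/t)$. Then
$$\phi_t(k)\to\hat p_\infty(k),\qquad |\phi_t(k)|\le C(1+k)^{-N/2}\quad\text{for large }t. \tag{7}$$

**Proposition 4.** *As $t\to\infty$,*
$$\max\Phi\sim(3/4)^{3/4}(2b_1t)^{-1/2}\quad(N=1),\qquad \max\Phi\asymp t^{-1}\log t\quad(N=2).$$
*For $N\ge3$, $t\Phi(tv)\to\pi p_\infty(v)$ uniformly in $v$.*

*Proof.* For $N=1$, let $\alpha\to\pi/2$ in Proposition 1, so that $\tan\alpha\sim a$.

In general, (2) gives $t\Phi(tv)=\int_0^\infty e^{-k/t}\cos(kv)\phi_t(k)\,dk$. For $N\ge3$, the claim follows from (7) by dominated convergence.

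For $N=2$ and $k\ge1$, the Bessel asymptotics give
$$\phi_t(k)=\frac{\cos d_tk+\sin s_tk}{\pi k\sqrt{a_1a_2/t^2}}+O(k^{-2}),\qquad d_t=\frac{a_1-a_2}t,\quad s_t=\frac{a_1+a_2}t.$$
The sine term and the remainder contribute $O(1)$, uniformly in $v$. The integral $\int_1^\infty e^{-k/t}\cos(kv)\cos(d_tk)\,dk/k$ is at most $\log t+O(1)$. At $v=d_t$ it is at least $\frac12\log t-O(1)$. ∎

For $N\ge3$, the spectrum therefore affects the limiting profile but not the decay exponent. We next consider the spectrum used in [5]:
$$N=256,\qquad \omega_j=j/20,\qquad F_j^2\propto e^{-8(\omega_j-\omega_0)^2}.$$

**Corollary 5.** *For this spectrum with $1\le\omega_0\le12$, the averaged soliton is single-peaked for all $t\ge0$, whatever the force strength and the soliton amplitude.*

*Proof.* We need two more properties of $G$. First, $G/W^4$ is nonincreasing, because
$$4G-WG'=4\big(W\cos\tfrac W2-2\sin\tfrac W2\big)^2.$$
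Second, $f=G/W^2$ satisfies
$$f(W_2)\ge0.4\,f(W_1)\qquad\text{for }W_2\ge W_1>0. \tag{8}$$
Indeed, $f$ increases on $(0,\pi]$, since $(WG'-2G)'=2W^2\sin W$. For $W\ge\pi$, we have $-0.2173<\sin W/W<0.1284$, which gives $0.743<f<1.84$.

Fix $t>0$, keep the amplitudes in order of frequency, and let $a_n$ be the largest. Both $F_j$ and $G(\omega_jt)/\omega_j^4$ decrease once $\omega_j\ge\omega_0$, so $n\le240$. For $j\le9$, (8) and $\omega_0\ge1$ give
$$\frac{a_{17}^2}{a_j^2}\ge\frac{0.4}{289}\,j^2e^{(17-j)(23-j)/50}>1.$$
The middle expression is smallest at $j=9$, where it exceeds $1.05$. Thus $n\ge10$.

For $1\le m\le9$, the monotonicity of $G$ and of $G/W^4$ gives
$$a_{n+m}^2+a_{n-m}^2\ge2a_{n+m}a_{n-m}\ge2a_n^2e^{-m^2/50}(1+m/10)^{-2}.$$
The nine factors $e^{-m^2/50}(1+m/10)^{-2}$ exceed $0.81$, $0.64$, $0.49$, $0.37$, $0.26$, $0.19$, $0.12$, $0.08$ and $0.05$, whose sum is $3.01$. Hence $\Sigma>7a_n^2$, and Theorem 2(c) applies. ∎

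### 3.4 General initial data

We keep the displacement of Section 3.3 and return to unscaled variables. Let $\eta(x,0)=2u_0(x)$, with real $u_0\in H^2\cap L^1$. Then $\zeta=2u$, where
$$u_t=\partial_x(|D|u-u^2),\qquad D=-i\partial_x.$$
Write $\hat f(\xi)=\int e^{-i\xi x}f\,dx$, and let $\Pi$ be the projection onto positive wavenumbers. The Lax operator $Lf=Df-\Pi(u_0f)$ is self-adjoint on $\Pi L^2$. Let $\nu$ be its spectral measure for the vector $\Pi u_0$, and put $\mu=\int u_0\,dx$.

**Theorem 6.** *For every $N$, as $t\to\infty$,*
$$t\,\langle\eta(tv,t)\rangle\to P(v):=2\mu\,p_\infty(v)+2\int\frac{p_\infty(v)-p_\infty(v+2\lambda)}\lambda\,d\nu(\lambda)$$
*in the sense of distributions. If $N\ge5$, the convergence is locally uniform. If also $u_0\ne0$, then $\sup_x|\langle\eta(x,t)\rangle|\asymp t^{-1}$.*

We use Gérard's formula [10]: for $\operatorname{Im}z>0$,
$$\Pi u(z,t)=\frac1{2\pi i}\,I_+\big[(\Lambda-2tL-z)^{-1}\Pi u_0\big]. \tag{9}$$
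Here $\widehat{\Lambda f}=i\,d\hat f/d\xi$ on $\xi>0$, and $I_+f=\hat f(0^+)$. The operator $-i(\Lambda-2tL)$ is maximally dissipative [10], so the resolvent has norm at most $1/\operatorname{Im}z$.

*Proof.* Put $m_t(k)=\hat u(k/t,t)$ for $k>0$. Duhamel's formula and conservation of the $L^2$ norm give
$$|m_t(k)|\le\|u_0\|_1+k\|u_0\|_2^2. \tag{10}$$
Averaging over $V$ gives
$$t\,\langle\eta(tv,t)\rangle=\frac2\pi\operatorname{Re}\int_0^\infty m_t(k)\phi_t(k)e^{ikv}dk. \tag{11}$$

We identify the limit of $m_t$ through its Laplace transform. Fix $w$ with $\operatorname{Im}w>0$, and set
$$\mathcal R_t=(\Lambda/t-2L-w)^{-1},\qquad f_t=\mathcal R_t\Pi u_0.$$
Functions $f$ with $\hat f\in C_c^\infty(0,\infty)$ form a core for $L$, because $L-D$ is bounded. For such $f$,
$$\mathcal R_t(-2L-w)f=f-\mathcal R_t\Lambda f/t\to f.$$
Since $\|\mathcal R_t\|\le1/\operatorname{Im}w$, it follows that $f_t\to f_\infty=-(2L+w)^{-1}\Pi u_0$ in $L^2$. Hence $g_t:=u_0-2u_0f_t$ converges in $L^1$, and its limit has integral
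$$\mu+2\int\frac{d\nu(\lambda)}{2\lambda+w}.$$

The equation defining $f_t$ reads $(it^{-1}\partial_\xi-2\xi-w)\hat f_t=\hat g_t$ for $\xi>0$. Multiplying by $e^{it(\xi^2+w\xi)}$ and integrating gives
$$\hat f_t(0^+)=i\int_0^\infty e^{ik^2/t+ikw}\,\hat g_t(k/t)\,dk.$$
By (9) with $z=tw$, and dominated convergence,
$$\int_0^\infty m_t(k)e^{ikw}dk=-i\hat f_t(0^+)\to\frac iw\Big(\mu+2\int\frac{d\nu(\lambda)}{2\lambda+w}\Big).$$
The limit equals $\int_0^\infty m(k)e^{ikw}dk$, where
$$m(k)=\mu+\int\frac{1-e^{2ik\lambda}}\lambda\,d\nu(\lambda).$$
Together with (10), this shows that $e^{-k}m_t\to e^{-k}m$ weakly in $L^2(0,\infty)$. Using (10) again, we get $\int m_t\psi\to\int m\psi$ whenever $(1+k)\psi\in L^1$.

Since $\hat P=2m\hat p_\infty$ for $k>0$, testing (11) against a Schwartz function proves the first claim.

If $N\ge5$, then (7) shows that $\phi_t\to\hat p_\infty$ in $L^1((1+k)\,dk)$. For $v$ in a compact set, the functions $\hat p_\infty(k)e^{ikv}$ form a compact subset of that space. The convergence in (11) is therefore locally uniform.

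Finally, (7) and (10) bound (11) uniformly in $v$, which gives the upper decay bound. If $u_0\ne0$, then $m'(0)=-i\|u_0\|_2^2\ne0$. Hence $P\not\equiv0$, which gives the lower bound. ∎

By Wu's identity [16], in the general form recalled in [12], an eigenvalue $\lambda<0$ has $\nu(\{\lambda\})=2\pi|\lambda|$. Each soliton therefore contributes a pulse $4\pi p_\infty(v-c)$ centered at its speed $c=-2\lambda$. The height and shape of this pulse do not depend on the soliton amplitude. Radiation corresponds to $\lambda>0$ and contributes depressions of the same shape, centered at negative velocities. The remaining terms are centered at $v=0$ and preserve the total mass.

## 4 Conclusion

We have proved splitting criteria for the averaged BO soliton that hold for any number of harmonics. Splitting is impossible when $\langle V^2\rangle\le\Delta^2$, and this bound is sharp. It is also impossible when every harmonic carries at most one seventh of the displacement variance. With growing dispersion, the peak decays like $t^{-1/2}$ for one harmonic, $t^{-1}\log t$ for two, and $t^{-1}$ for three or more. For general initial data, the limiting profile is determined by the mass and the Lax spectral measure.

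Some questions remain open. The best constant in Theorem 2(c) lies between $4$ and $7$, and we have not determined it. The constants in Theorem 2(d) are not optimized. For the spectrum of [5] with $\omega_0<1$, Proposition 4 gives the decay law and limiting profile, but we have not decided whether that profile is split.

## References

1. T. B. Benjamin, J. Fluid Mech. 29 (1967), 559.
2. H. Ono, J. Phys. Soc. Japan 39 (1975), 1082.
3. M. Wadati, J. Phys. Soc. Japan 52 (1983), 2642.
4. N. Zahibo, E. Pelinovsky, A. Sergeeva, Chaos Solitons Fractals 39 (2009), 1645.
5. M. V. Flamarion, E. Pelinovsky, E. Didenkulova, *Soliton dynamics in random fields: The Benjamin-Ono equation framework*, arXiv:2409.03790.
6. R. Arndt, J. Appl. Phys. 36 (1965), 2522.
7. W. R. Bennett, Quart. Appl. Math. 5 (1948), 385.
8. K. Ball, Proc. Amer. Math. Soc. 97 (1986), 465.
9. Y. L. Loh, J. Phys. A 50 (2017), 405203.
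10. P. Gérard, *An explicit formula for the Benjamin–Ono equation*, arXiv:2212.03139.
11. L. Gassot, P. Gérard, P. D. Miller, *A proof of the soliton resolution conjecture for the Benjamin–Ono equation*, arXiv:2601.10488.
12. R. Badreddine, R. Killip, M. Vişan, *Asymptotic stability of Benjamin–Ono multisolitons in $L^2(\mathbb R)$*, arXiv:2606.12951.
13. R. L. Frank, L. Read, *Direct and inverse scattering for the Benjamin–Ono equation*, arXiv:2612.41256.
14. S. Dharmadhikari, K. Joag-Dev, *Unimodality, Convexity, and Applications*, Academic Press, 1988.
15. *NIST Digital Library of Mathematical Functions*, Chapter 10.
16. Y. Wu, SIAM J. Math. Anal. 48 (2016), 1348.
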